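\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Comparison principle for doubly nonlinear minimizers]
{Comparison principle for doubly nonlinear parabolic minimizers in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a comparison principle for sign-changing super- and subminimizers related to $\partial_t(|u|^{q-1}u)=\Delta_pu$ in a metric measure space, without a doubling condition or a Poincar\'e inequality. For $q\ne1$ the lateral boundary values are assumed to be H\"older continuous in time, but only where they are close to zero. For Trudinger's equation in a Euclidean Lipschitz domain with $p>2$, the known threshold $(2p-2)/(3p-2)$ for the H\"older exponent is lowered to $(2p-2)/p^2$. An example on a metric tree shows that the H\"older condition cannot be omitted when $p\neq2$ and $q\ne1$, and that the threshold $1/p$ for Trudinger's equation with $p<2$ is optimal in the metric setting.
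\end{abstract}

\subjclass[2020]{30L99, 35K92, 35B51}
\maketitle

\section{Introduction}

This note is concerned with the comparison principle for doubly nonlinear variational inequalities in metric measure spaces. The Euclidean model is
\begin{equation}\label{pde}
\frac{\partial}{\partial t}(|u|^{q-1}u)-\operatorname{div}(|Du|^{p-2}Du)=0,
\qquad 1<p<\infty,\quad 0<q<\infty,
\end{equation}
whose weak solutions are the functions satisfying
\[
p\iint|u|^{q-1}u\,\frac{\partial\phi}{\partial t}\,dx\,dt+\iint|Du|^p\,dx\,dt
\le\iint|Du+D\phi|^p\,dx\,dt
\]
for all test functions $\phi$. The case $q=1$ is the $p$-parabolic equation and $q=p-1$ is Trudinger's equation. Only the length of the gradient occurs in the inequality, so it can be formulated with upper gradients.

For $q=1$, Kinnunen and Masson \cite{KM} proved that a subminimizer stays below a superminimizer if it does so on the parabolic boundary. They worked in a complete space with a doubling measure and a Poincar\'e inequality. Comparison principles in metric spaces are also known for the total variation flow \cite{BCP} and for porous medium equations \cite{Ch}. Minimizers with $q\ne1$ have been studied in connection with Harnack inequalities, see \cite{MM}, \cite{EK} and \cite{E}, but we are not aware of a comparison principle for them with time dependent boundary values.

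For $q\ne1$ the problem is difficult even in $\R^n$, because constants cannot be added to solutions. Otto \cite{O} treated time independent boundary values by doubling the time variable. Time dependent values are allowed in \cite{LL} and \cite{BS} under strict positivity assumptions, by methods going back to \cite{IMJ}. For sign-changing solutions of Trudinger's equation, uniqueness was proved in \cite{ALP} for $p\ge2$ and $C^2$ data. The strongest result known to us is due to Anttila and Parviainen \cite{AP}. They prove the comparison principle for Trudinger's equation in a Lipschitz domain, for continuous boundary values which are $\alpha$-H\"older continuous in time with
\[
\alpha>\frac1p\quad\text{if }p<2,
\qquad
\alpha>\frac{2p-2}{3p-2}\quad\text{if }p\ge2.
\]

Theorem \ref{main} extends the comparison principle of \cite{KM} to every $q>0$ and removes the doubling condition and the Poincar\'e inequality. For $q\ne1$ it has a H\"older condition in time, and it goes beyond \cite{AP} in three ways already in $\R^n$. First, the condition concerns only the boundary values near zero. Elsewhere they may be discontinuous and unbounded. Second, for $q>1$ any exponent $\alpha>2/(q+1)$ suffices in every bounded open set. Third, for Trudinger's equation in a Lipschitz domain with $p>2$ it is enough that
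\[
\alpha>\frac{2p-2}{p^2}.
\]
This threshold is smaller than that of \cite{AP} for every $p>2$, and it tends to $0$ instead of $2/3$ as $p\to\infty$.

The proof uses Otto's doubling of time and the idea, introduced in \cite{AP}, of letting the width of the approximate Heaviside function depend on the point. We localize to a range of values as in the theory of renormalized solutions, see \cite{CW}. The new ingredient is to test the two inequalities with different functions, matched so that the error in the time terms vanishes except at values very close to zero.

Finally, Example \ref{ex} shows that for all $p\ne2$ and $q\ne1$ the comparison principle can fail for continuous functions of finite energy whose boundary values are H\"older continuous in time. In particular, for Trudinger's equation with $p<2$ the threshold $1/p$ cannot be lowered in the class of spaces we consider. For $p>2$ the range between $1/p$ and $(2p-2)/p^2$ is left open. The measure in the example is not doubling, and we do not know whether there is such an example in $\R^n$.

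\section{Preliminaries}

\subsection{General assumptions}
Let $(X,d)$ be a metric space with a Borel measure $\mu$ which is positive and finite on balls. Let $\Omega\subset X$ be open and bounded, and let $1<p<\infty$, $0<q<\infty$ and $0<T<\infty$. We write
\[
\Omega_T=\Omega\times(0,T),\qquad d\nu=d\mu\,dt,\qquad b(k)=|k|^{q-1}k.
\]
The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Newtonian spaces}
The Newtonian space is denoted by $N^{1,p}(\Omega)$ and the minimal $p$-weak upper gradient of $f$ by $g_f$. The closed subspace $N_0^{1,p}(\Omega)$ consists of the restrictions to $\Omega$ of the functions in $N^{1,p}(X)$ which vanish on $X\setminus\Omega$. We use two facts from \cite[Chapter 2]{BB} without further mention. First, $g_{f_1}=g_{f_2}$ almost everywhere on $\{f_1=f_2\}$. Second, if $f_1\in N^{1,p}(\Omega)$ and $0\le f_1\le f_2\in N_0^{1,p}(\Omega)$, then $f_1\in N_0^{1,p}(\Omega)$.

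The parabolic spaces $L^p(0,T;N^{1,p}(\Omega))$ and $L^p(0,T;N_0^{1,p}(\Omega))$ are Bochner spaces, so that mollifications and Steklov averages in time converge in norm. Upper gradients are always taken in the space variable.

We call $X$ \emph{quadratic} if $g_{f_1+f_2}^2+g_{f_1-f_2}^2=2g_{f_1}^2+2g_{f_2}^2$ almost everywhere for all Newtonian functions $f_1,f_2$. Euclidean spaces and Riemannian manifolds are quadratic. This property is assumed only where stated.

\subsection{Calculus with upper gradients}
The following is an elementary version of the calculus in \cite{G}.

\begin{lemma}\label{seminorm}
Let $f=(f_1,\dots,f_N)\in N^{1,p}(\Omega)^N$. There are seminorms $\|\cdot\|_x$ on $\R^N$ such that, for every $\Phi\in C^1(\R^N)$ with bounded gradient,
\[
g_{\Phi\circ f}(x)=\|\nabla\Phi(f(x))\|_x\quad\text{for almost every }x\in\Omega.
\]
\end{lemma}

\begin{proof}
Put $\|a\|_x=g_{a\cdot f}(x)$ for $a\in\mathbb Q^N$. For almost every $x$ this is a seminorm over $\mathbb Q$, bounded by $\sum_i|a_i|g_{f_i}(x)$, and so it extends to $\R^N$. Suppose that $|\nabla\Phi-a|\le\varepsilon$ in a ball $B$. Then $\Phi(z)-a\cdot z$ agrees in $B$ with an $\varepsilon$-Lipschitz function on $\R^N$. Hence $|g_{\Phi\circ f}-g_{a\cdot f}|\le\varepsilon\sum_ig_{f_i}$ almost everywhere on $\{f\in B\}$. Cover $\R^N$ by countably many such balls, with rational $a$, and let $\varepsilon\to0$.
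\end{proof}

If $\phi=\Phi\circ f$, we write $d\phi=\nabla\Phi(f(x))$. The lemma, applied to a pair $(f,\tilde f)$, gives
\[
g_{\Phi\circ f-\Phi\circ\tilde f}
\le\sum_i\big(Cg_{f_i-\tilde f_i}+|\partial_i\Phi(f)-\partial_i\Phi(\tilde f)|g_{f_i}\big).
\]
Thus composition with $\Phi$ is continuous in $N^{1,p}(\Omega)$ and in $L^p(0,T;N^{1,p}(\Omega))$.

For $u,\phi\in N^{1,p}(\Omega)$ define
\[
D^\pm(u;\phi)=\lim_{\tau\to0\pm}\frac{g_{u+\tau\phi}^p-g_u^p}{p\tau}.
\]
These are the one-sided derivatives of the convex function $\|\cdot\|_x^p/p$ at $du$ in the direction $d\phi$. The limits exist in $L^1(\Omega)$, and
\begin{equation}\label{lip}
|D^\pm(u;\phi_1)-D^\pm(u;\phi_2)|\le g_u^{p-1}g_{\phi_1-\phi_2}.
\end{equation}
At almost every point, each of $D^\pm(u;\phi)$ equals $\xi(d\phi)$ for some subgradient $\xi$ of $\|\cdot\|_x^p/p$ at $du$. Every such subgradient satisfies
\begin{equation}\label{subgr}
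\xi(du)=g_u^p\qquad\text{and}\qquad|\xi(a)|\le g_u^{p-1}\|a\|_x.
\end{equation}

\begin{lemma}\label{mono}
Let $\|\cdot\|$ be a seminorm on $\R^N$, and let $\xi$ and $\zeta$ be subgradients of $\|\cdot\|^p/p$ at $a$ and $a'$, respectively. Let $G=\|a\|+\|a'\|$ and $\frac12\le\lambda\le2$. Then, with $C=C(p)$,
\[
(\xi-\lambda^{p-1}\zeta)(a-a')\ge-C(\lambda-1)^2G^p.
\]
If the seminorm satisfies the parallelogram law, then for every $e\in\R^N$,
\[
(\xi-\lambda^{p-1}\zeta)(a-a'+e)\ge-C(\lambda-1)^2G^p-CW(G,\|e\|),
\]
where $W(G,s)=G^{p-2}s^2$ if $p\ge2$ and $W(G,s)=s^p$ if $p<2$.
\end{lemma}

\begin{proof}
By \eqref{subgr}, the first expression is at least
\[
\big(\|a\|^{p-1}-\lambda^{p-1}\|a'\|^{p-1}\big)\big(\|a\|-\|a'\|\big).
\]
This is negative only if $\|a\|$ lies between $\|a'\|$ and $\lambda\|a'\|$, and then it is at least $-|\lambda^{p-1}-1||\lambda-1|\|a'\|^p$.

For the second claim we may pass to a quotient and assume that the norm is Euclidean and $G>0$. Put $z=a-\lambda a'$ and $\Delta=|a|^{p-2}a-|\lambda a'|^{p-2}\lambda a'$. The quantity to be estimated is $\Delta\cdot(z+(\lambda-1)a'+e)$. The standard inequalities $\Delta\cdot z\ge cG^{p-2}|z|^2$ and $|\Delta|\le CG^{p-2}|z|$, together with Young's inequality, bound it from below by
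\[
-C(\lambda-1)^2G^p+G^{p-2}|z|\big(\tfrac c2|z|-C|e|\big).
\]
The last term is negative only if $|z|\le C|e|$. It is then at least $-CG^{p-2}|e|^2$. If $p<2$, it is also at least $-C|z|^{p-1}|e|\ge-C|e|^p$, because $|z|\le2G$.
\end{proof}

\section{Parabolic minimizers}

In this section we define the minimizers and prove a chain rule for them.

\subsection{Euclidean case}
A weak supersolution of \eqref{pde} satisfies
\[
\iint b(u)\frac{\partial\phi}{\partial t}\,dx\,dt\le\iint|Du|^{p-2}Du\cdot D\phi\,dx\,dt
\]
for nonnegative test functions $\phi$. By convexity, the integrand on the right is at most $(|Du+D\phi|^p-|Du|^p)/p$, which gives the variational inequality in the introduction for $\phi\ge0$. The converse follows on replacing $\phi$ by $\tau\phi$ and letting $\tau\to0+$. Hence the results below apply to weak super- and subsolutions of \eqref{pde}.

\subsection{Metric case}
By a \emph{test function} we mean a function $\phi\in L^p(0,T;N_0^{1,p}(\Omega))$ which vanishes for $t$ near $0$ and $T$, and for which $\phi$ and $\partial_t\phi$ are bounded.

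\begin{definition}\label{def}
A function $u\in L^p(0,T;N^{1,p}(\Omega))$ with $b(u)\in L^1(\Omega_T)$ is a \emph{parabolic superminimizer} if
\[
p\int_{\Omega_T}b(u)\,\partial_t\phi\,d\nu+\int_{\Omega_T}g_u^p\,d\nu\le\int_{\Omega_T}g_{u+\phi}^p\,d\nu
\]
for every nonnegative test function $\phi$. It is a \emph{parabolic subminimizer} if $-u$ is a parabolic superminimizer, and a \emph{parabolic minimizer} if it is both.
\end{definition}

In \cite{KM} the first integral has an arbitrary positive coefficient, which amounts to a rescaling of time, and the test functions are Lipschitz with compact support. In a complete space with a doubling measure and a Poincar\'e inequality, these test functions give the same notion. Indeed, mollify $\phi$ in time, interpolate linearly in time, and approximate the finitely many nodal values by nonnegative, uniformly bounded Lipschitz functions with compact support in $\Omega$. The last step is possible because compactly supported Lipschitz functions are then dense in $N_0^{1,p}(\Omega)$, see \cite[Chapter 5]{BB}.

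Replacing $\phi$ by $\tau\phi$ and letting $\tau\to0+$, we see that a subminimizer $v$ satisfies
\begin{equation}\label{weak}
-\int_{\Omega_T}b(v)\,\partial_t\phi\,d\nu+\int_{\Omega_T}D^-(v;\phi)\,d\nu\le0
\end{equation}
for every nonnegative test function $\phi$.

We say that $F:\R\times\Omega\to[0,\infty)$ is \emph{regular} if $F(k,x)=\Phi(k,f(x))$, where $f\in N^{1,p}(\Omega)^N$ and $\Phi$ is a bounded $C^1$ function with bounded gradient. For $F$ monotone in $k$, the next lemma is the chain rule of \cite{AL} and \cite{O}. We need it without monotonicity.

\begin{lemma}\label{chain}
Let $F$ and $\chi$ be regular, with $F=0$ for $|k|\ge R$ and $\chi=1$ on $\{F>0\}$. Let $\phi\ge0$ have the properties of a test function, except possibly the zero boundary values.
\begin{itemize}
\item[(a)] If $v$ is a subminimizer, $\chi$ is nondecreasing in $k$, and $\chi(v,\cdot)\phi$ belongs to $L^p(0,T;N_0^{1,p}(\Omega))$, then
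\[
-\int_{\Omega_T}\Big(\int_{-\infty}^vF\,db\Big)\partial_t\phi\,d\nu
+\int_{\Omega_T}D^-(v;F(v,\cdot)\phi)\,d\nu\le0.
\]
\item[(b)] If $u$ is a superminimizer, $\chi$ is nonincreasing in $k$, and $\chi(u,\cdot)\phi$ belongs to $L^p(0,T;N_0^{1,p}(\Omega))$, then
\[
-\int_{\Omega_T}\Big(\int_u^\infty F\,db\Big)\partial_t\phi\,d\nu
-\int_{\Omega_T}D^+(u;F(u,\cdot)\phi)\,d\nu\le0.
\]
\end{itemize}
Here $F\,db$ stands for $F(k,x)b'(k)\,dk$.
\end{lemma}

\begin{proof}
Part (b) is part (a) for $-u$. To prove (a), consider an inequality
\begin{equation}\label{abstract}
-\int_{\Omega_T}\beta(v)\,\partial_t\varphi\,d\nu+\Lambda(\varphi)\le0,
\end{equation}
valid for all nonnegative test functions $\varphi$. Here $\beta$ is continuous and nondecreasing, $\beta(v)\in L^1(\Omega_T)$, and $\Lambda$ is continuous along uniformly bounded sequences which converge in $L^p(0,T;N_0^{1,p}(\Omega))$. Let $P$ be regular and monotone in $k$, and suppose that $f=P(v,\cdot)\phi\in L^p(0,T;N_0^{1,p}(\Omega))$. With $B(k,x)=\int_0^kP\,d\beta$, we claim that
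\begin{equation}\label{monchain}
-\int_{\Omega_T}B(v,\cdot)\,\partial_t\phi\,d\nu+\Lambda(f)\le0.
\end{equation}
Take $\varphi(t)=\frac1h\int_t^{t+h}f\,ds$, with $h>0$ if $P$ is nondecreasing and $h<0$ if $P$ is nonincreasing. In both cases the first term in \eqref{abstract} is
\[
\int_{\Omega_T}\frac{\beta(v(t))-\beta(v(t-h))}{h}f(t)\,d\nu
\ge\int_{\Omega_T}\frac{B(v(t),\cdot)-B(v(t-h),\cdot)}{h}\phi(t)\,d\nu.
\]
Moving the difference quotient to $\phi$ and letting $h\to0$ gives \eqref{monchain}.

Let $\omega$ be smooth and nondecreasing, with $\omega'$ compactly supported and equal to $1$ on $[-R,R]$. Given $\varepsilon>0$, choose $M$ so large that $(F+\varepsilon)e^{M\omega}$ is nondecreasing in $k$. First apply the claim to \eqref{weak}, with $P=e^{-M\omega}$ and an arbitrary nonnegative test function. This gives \eqref{abstract} with
\[
\beta(k)=\int_0^ke^{-M\omega}\,db,\qquad
\Lambda(\varphi)=\int_{\Omega_T}D^-(v;e^{-M\omega(v)}\varphi)\,d\nu.
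\]
Then apply the claim to this inequality, with $P=\chi(F+\varepsilon)e^{M\omega}$. Since $\chi F=F$, we obtain (a) with $F+\varepsilon\chi$ in place of $F$ and with lower limit $0$ in the inner integral. Let $\varepsilon\to0$, using \eqref{lip}. Changing the lower limit adds a bounded function of $x$, whose integral against $\partial_t\phi$ is zero.
\end{proof}

\section{Parabolic comparison principle}

We now prove the comparison principle, deduce uniqueness, and examine the hypotheses by an example. The exponent $\kappa=0$ is called \emph{admissible} for every $X$ and $\Omega$. An exponent $0<\kappa<p$ is admissible if $X$ is quadratic and
\begin{equation}\label{layer}
\mu(\{x\in\Omega:\dist(x,X\setminus\Omega)<D\})\le CD^\kappa\quad\text{for all }D>0.
\end{equation}
For a Lipschitz domain in $\R^n$ we may take $\kappa=1$. Define $\alpha_0$ by
\begin{equation}\label{alpha0}
\frac1{\alpha_0}=\min\Big\{q,\frac{q+1}2\Big\}+\frac{\kappa}{p-\kappa}\min\Big\{p-1,\frac p2\Big\}.
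\end{equation}
We write $[k]_\rho=\max\{-\rho,\min\{k,\rho\}\}$.

\begin{theorem}\label{main}
Let $u$ be a parabolic superminimizer and $v$ a parabolic subminimizer such that $(v(t)-u(t))_+\in N_0^{1,p}(\Omega)$ for almost every $t\in(0,T)$. If $q\ne1$, assume also that there are an admissible $\kappa$ and numbers $\alpha>\alpha_0$, $\rho>0$ and $L\ge0$ such that
\begin{equation}\label{holder}
\big([v(t)]_\rho-[u(s)]_\rho-L|t-s|^\alpha\big)_+\in N_0^{1,p}(\Omega)
\end{equation}
for almost every $(t,s)\in(0,T)^2$. Then, for almost all $0<t_1<t_2<T$,
\begin{equation}\label{contraction}
\int_\Omega\big(b(v(t_2))-b(u(t_2))\big)_+\,d\mu\le\int_\Omega\big(b(v(t_1))-b(u(t_1))\big)_+\,d\mu.
\end{equation}
In particular, if
\begin{equation}\label{initial}
\frac1h\int_0^h\int_\Omega(b(v)-b(u))_+\,d\nu\to0\qquad\text{as }h\to0,
\end{equation}
then $v\le u$ $\nu$-almost everywhere in $\Omega_T$.
\end{theorem}

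For $q=1$ this contains \cite[Theorem 4.1]{KM}, since the $L^2$ initial condition there implies \eqref{initial}. To interpret \eqref{holder}, suppose that $(v-\psi)_+$ and $(\psi-u)_+$ have zero lateral boundary values for some $\psi\in L^p(0,T;N^{1,p}(\Omega))$. Then \eqref{holder} follows from
\begin{equation}\label{holderpsi}
\big([\psi(t)]_\rho-[\psi(s)]_\rho-L|t-s|^\alpha\big)_+\in N_0^{1,p}(\Omega)
\quad\text{for almost every }(t,s).
\end{equation}
In $\R^n$, and for $\psi\in C(\overline{\Omega_T})$, this holds if $[\psi]_\rho$ is $\alpha$-H\"older continuous in time on $\partial\Omega$. For $q=p-1$ and $\kappa=1$ we have $\alpha_0=\max\{1/p,(2p-2)/p^2\}$. Note also that \eqref{holder} holds with $L=0$ if $\psi$ is independent of time, or if $(\rho-u)_+$ has zero lateral boundary values. In these two cases the theorem applies to all $X$, $\Omega$, $p$ and $q$.

\begin{proof}
Fix a nonnegative $\gamma\in C_0^\infty(0,T)$. For nonnegative $\theta\in C_0^\infty(\R)$ put $B(k)=\int_{-\infty}^k\theta\,db$ and
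\[
\cK(\theta)=\int_{\{v>u\}}\Big(-\gamma'\big(B(v)-B(u)\big)+\gamma\big(\theta'(v)g_v^p-\theta'(u)g_u^p\big)\Big)\,d\nu.
\]
It is enough to show that $\cK(\theta)\le0$. Indeed, take $\theta(k)=\theta_0(k/R)$ with $\theta_0=1$ near zero and let $R\to\infty$. This gives $\int_{\Omega_T}\gamma'(b(v)-b(u))_+\,d\nu\ge0$ for every $\gamma$, which implies \eqref{contraction}.

Since $\cK$ is additive, we may treat the values away from zero and near zero separately. Throughout, $G=g_u+g_v$, and $H$ is a smooth nondecreasing function with $H=0$ on $(-\infty,2]$ and $H=1$ on $[3,\infty)$.

\medskip\noindent
\emph{Step 1. Values away from zero.}
Suppose that $q=1$ or $0\notin\supp\theta$. Then $B$ is smooth and $c\theta\le B'\le C\theta$. We use a test function of the kind employed in \cite{LL}. Put $w=B(v)-B(u)$. Lemma \ref{chain} with $F=\theta$ and $\chi=1$ gives
\[
-\int_{\Omega_T}w\,\partial_t\phi\,d\nu
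+\int_{\Omega_T}\big(D^-(v;\theta(v)\phi)-D^+(u;\theta(u)\phi)\big)\,d\nu\le0
\]
for nonnegative test functions $\phi$. Let $(\cdot)_h$ denote mollification in time by an even nonnegative kernel, and let $\delta>0$. Since $w\le C(v-u)_+$, the function $\phi=(\gamma H(w_h/\delta))_h$ is a test function. With this choice the first term equals $-\int\gamma'\int_0^{w_h}H(k/\delta)\,dk\,d\nu$. We let $h\to0$, using \eqref{lip}. By \eqref{subgr}, the integrand of the second term becomes $\gamma$ times
\begin{equation}\label{step1}
\begin{split}
&H(w/\delta)\big(\theta'(v)g_v^p-\theta'(u)g_u^p\big)\\
&\qquad+\frac{H'(w/\delta)}\delta\big(\theta(v)\xi-\theta(u)\zeta\big)\big(B'(v)\,dv-B'(u)\,du\big),
\end{split}
\end{equation}
where $\xi$ and $\zeta$ are subgradients at $dv$ and $du$.

Consider a point where $v>u$, and put $a=\max\{\theta(u),\theta(v)\}$. Since $\theta$ and $B'$ are Lipschitz, the four products $\theta(k)B'(k')$ with $k,k'\in\{u,v\}$ differ from each other by at most
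\[
Ca\min\{a,v-u\}\le C\int_u^v\theta\,dk\le Cw.
\]
Also $(\xi-\zeta)(dv-du)\ge0$ by Lemma \ref{mono}. Hence the second line of \eqref{step1} is at least $-CG^p$ on $\{0<w<3\delta\}$, and it vanishes elsewhere. We let $\delta\to0$ by dominated convergence. Since $\theta'(u)=\theta'(v)=0$ on $\{v>u,\ w=0\}$, we obtain $\cK(\theta)\le0$. This completes the proof for $q=1$.

\medskip\noindent
\emph{Step 2. Choice of parameters.}
From now on $q\ne1$ and $\supp\theta\subset(-\rho/2,\rho/2)$. Put $q_1=\min\{q,1\}$ and $m=\min\{1/2,(p-1)/p\}$. For small $h>0$ let
\[
\varepsilon=(L+1)h^\alpha,\qquad K=\log\frac1\varepsilon,\qquad
r=K\varepsilon^{1/2},\qquad D=K\varepsilon^{mp/(p-\kappa)}.
\]
If $\kappa=0$, let $\delta(x)=\varepsilon$. If $\kappa>0$, let $\delta_0=\min\{\varepsilon,h^{2/q_1}\}$ and define $\delta$, essentially as in \cite{AP}, by
\[
\delta(x)^m=\delta_0^m+(\varepsilon^m-\delta_0^m)
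\min\Big\{1,\Big(2-\frac{\dist(x,X\setminus\Omega)}D\Big)_+\Big\}.
\]
In both cases $\delta$ is Lipschitz and bounded away from zero, $\delta\le\varepsilon$, and $\varepsilon-\delta\in N_0^{1,p}(\Omega)$. By \eqref{layer}, \eqref{alpha0} and the assumption $\alpha>\alpha_0$, as $h\to0$ we have
\begin{align}
\int_\Omega(\delta^{m-1}g_\delta)^p\,d\mu&\le C\varepsilon^{mp}D^{\kappa-p}=CK^{\kappa-p}\to0,\label{space}\\
\frac1h\int_\Omega r^q(\delta/r)^{q_1}\,d\mu&\le CK^{q+\kappa}\frac{\varepsilon^{1/\alpha_0}}h+Ch\to0.\label{time}
\end{align}

Fix a smooth positive function $c_1$ with $c_1(k)=b'(k)$ for $|k|\ge1$. Put
\[
c_r(k)=r^{q-1}c_1(k/r),\qquad
\Theta(k,\sigma)=\theta(k+\sigma)\frac{c_r(k+\sigma)}{c_r(k)}.
\]
Then $c_r=b'$ for $|k|\ge r$, and $|(\log c_r)'|\le C/r$ and $|(\log c_r)''|\le C/r^2$ on $\R$. For small $h$ we have $3\varepsilon\le r\le1$. Consequently, for $0\le\sigma\le3\varepsilon$,
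\begin{equation}\label{Theta}
\Big|\frac{c_r(k+\sigma)}{c_r(k)}-1\Big|\le\frac{C\sigma}r,\qquad
|\partial_k\Theta-\theta'(k)|\le\frac{C\sigma}{r^2},\qquad
|\partial_\sigma\Theta|\le\frac Cr.
\end{equation}

\medskip\noindent
\emph{Step 3. Doubling of time.}
In the rest of the proof $v=v(x,t)$, $u=u(x,s)$ and $y=(v-u)/\delta$. The two functions with which we test are
\[
\Psi_1=\theta(v)H(y),\qquad
\Psi_2=\int_{-\infty}^yH'(\tau)\,\Theta(u,\tau\delta)\,d\tau.
\]
Let $\Gamma(t,s)=\gamma(t)\eta_h(t-s)$, where $\eta_h$ is a standard mollifier supported in $[-h,h]$.

We check the hypotheses of Lemma \ref{chain}. Let $S$ be smooth, with $0\le S'\le1$, $S'=1$ on $[-3\rho/4,3\rho/4]$ and $S'=0$ outside $[-\rho,\rho]$. Put
\[
\chi=H\Big(\frac{S(v)-S(u)}\delta+1\Big).
\]
This is nondecreasing in $v$ and nonincreasing in $u$. If $\Psi_1>0$ or $\Psi_2>0$, then $v-u>2\delta$ and one of $|u|$, $|v|$ is less than $\rho/2+3\varepsilon$. For small $h$ this implies $\chi=1$. Moreover,
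\[
0\le\chi\le\frac C{\inf\delta}\Big(\big([v]_\rho-[u]_\rho-\varepsilon\big)_++\varepsilon-\delta\Big),
\]
so \eqref{holder} shows that $\chi\in N_0^{1,p}(\Omega)$ for almost every $(t,s)$ with $|t-s|\le h$.

We apply Lemma \ref{chain}(a) to $\Psi_1$ and $\Gamma(\cdot,s)$ for fixed $s$, and Lemma \ref{chain}(b) to $\Psi_2$ and $\Gamma(t,\cdot)$ for fixed $t$. After integrating in the remaining time variable and adding, we have
\begin{equation}\label{doubled}
\begin{split}
&-\iiint\big(Q_1\gamma'(t)\eta_h(t-s)+(Q_1-Q_2)\gamma(t)\eta_h'(t-s)\big)\,d\mu\,dt\,ds\\
&\qquad+\iiint\Gamma\big(D^-(v;\Psi_1)-D^+(u;\Psi_2)\big)\,d\mu\,dt\,ds\le0,
\end{split}
\end{equation}
where $Q_1$ and $Q_2$ are the primitives appearing in the lemma. Put $e=b'/c_1$, so that $b'(k)=c_r(k)e(k/r)$. By Fubini's theorem and a translation,
\begin{align*}
Q_1&=\int_2^3H'(\tau)\int_{\{u+\tau\delta<k<v\}}\theta(k)c_r(k)\,e\Big(\frac kr\Big)\,dk\,d\tau,\\
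Q_2&=\int_2^3H'(\tau)\int_{\{u+\tau\delta<k<v\}}\theta(k)c_r(k)\,e\Big(\frac{k-\tau\delta}r\Big)\,dk\,d\tau.
\end{align*}
The integrands agree for $|k|\ge2r$, and $c_r\le Cr^{q-1}$ for $|k|\le2r$. The function $e$ is $|k|^{q-1}$ times a smooth function, and it equals $1$ for $|k|\ge1$. Hence $\int_\R|e(k)-e(k-\sigma)|\,dk\le C\sigma^{q_1}$ for $0\le\sigma\le1$, and therefore
\[
|Q_1-Q_2|\le Cr^q(\delta/r)^{q_1}.
\]
By \eqref{time}, the term in \eqref{doubled} containing $\eta_h'$ tends to zero. Since $B$ is bounded and uniformly continuous, $Q_1-(B(v)-B(u))_+\to0$ uniformly. Thus the first line of \eqref{doubled} converges to the first term of $\cK(\theta)$.

\medskip\noindent
\emph{Step 4. The gradient terms.}
We use Lemma \ref{seminorm} for the triple $(v,u,\delta)$. Define $\lambda$ by $\lambda^{p-1}=c_r(v)/c_r(u)$, so that $\Theta(u,y\delta)=\theta(v)\lambda^{p-1}$. With suitable subgradients $\xi$ at $dv$ and $\zeta$ at $du$, we have
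\begin{align*}
D^-(v;\Psi_1)&-D^+(u;\Psi_2)
=H(y)\theta'(v)g_v^p-g_u^p\int_{-\infty}^yH'(\tau)\,\partial_k\Theta(u,\tau\delta)\,d\tau\\
&\quad-\zeta(d\delta)\int_{-\infty}^y\tau H'(\tau)\,\partial_\sigma\Theta(u,\tau\delta)\,d\tau\\
&\quad+\frac{\theta(v)H'(y)}\delta(\xi-\lambda^{p-1}\zeta)(dv-du-y\,d\delta).
\end{align*}
Where $H'(y)\ne0$ we have $2\le y\le3$ and $|\lambda-1|\le C\delta/r$. Either $\delta$ is constant or $X$ is quadratic, so Lemma \ref{mono} applies to the last line. Together with \eqref{Theta}, it shows that the whole expression is at least
\begin{equation}\label{lower}
H(y)\big(\theta'(v)g_v^p-\theta'(u)g_u^p\big)
-C\Big(\frac\varepsilon{r^2}G^p+G^{p-1}\frac{g_\delta}r+\frac{W(G,g_\delta)}\delta\Big).
\end{equation}
Here $\varepsilon/r^2=K^{-2}\to0$. Put $f=\delta^{m-1}g_\delta$. Then $g_\delta/r\le f$, because $\delta^{1-m}\le\varepsilon^{1/2}\le r$, and $W(G,g_\delta)/\delta=W(G,f)$ by the choice of $m$. By H\"older's inequality and \eqref{space}, the integral of the error terms in \eqref{lower} against $\Gamma$ tends to zero.

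In the first term of \eqref{lower} we may evaluate $\theta'(u)g_u^p$ at $t$ instead of $s$, by the continuity of translations in $L^1$. The resulting difference $\theta'(v)g_v^p-\theta'(u)g_u^p$ is integrable and vanishes almost everywhere on $\{v(t)=u(t)\}$. On the complement of this set, $H(y)$ converges in measure to the characteristic function of $\{v(t)>u(t)\}$, uniformly with respect to the shift $s-t\in[-h,h]$. Letting $h\to0$ in \eqref{doubled}, we conclude that $\cK(\theta)\le0$.
\end{proof}

Applying the theorem twice, with the roles of the functions interchanged, we obtain uniqueness.

\begin{theorem}
Let $\psi\in L^p(0,T;N^{1,p}(\Omega))$. If $q\ne1$, assume that \eqref{holderpsi} holds for some admissible $\kappa$ and some $\alpha>\alpha_0$, $\rho>0$ and $L\ge0$. Let $u$ and $v$ be parabolic minimizers such that $u-\psi$ and $v-\psi$ belong to $L^p(0,T;N_0^{1,p}(\Omega))$ and
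\[
\frac1h\int_0^h\int_\Omega|b(v)-b(u)|\,d\nu\to0\qquad\text{as }h\to0.
\]
Then $u=v$ $\nu$-almost everywhere in $\Omega_T$.
\end{theorem}

\begin{example}\label{ex}
Let $p\ne2$, $q\ne1$, $0\le\kappa\le1$ and $0<\alpha\le1$, and suppose that
\begin{equation}\label{alpha1}
\frac1\alpha>q+\frac{\kappa(p-1)}{p-\kappa}.
\end{equation}
We construct a compact quadratic space $X$, an open set $\Omega$ satisfying \eqref{layer}, a superminimizer $u$ and a subminimizer $v$, both continuous on $X\times[0,T]$, such that
\begin{itemize}
\item[(i)] $u=v$ on $(X\setminus\Omega)\times[0,T]$, and these values are uniformly $\alpha$-H\"older continuous in time;
\item[(ii)] $v\le u$ at $t=0$, but $v>u$ on a subset of $\Omega_T$ of positive measure.
\end{itemize}
If $q<1$ and $p<2$, then \eqref{alpha1} says precisely that $\alpha<\alpha_0$. For Trudinger's equation and $\kappa=1$ it reads $\alpha<1/p$. For $q<1$ and $\kappa=0$ it allows boundary values which are Lipschitz in time.

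The space is a chain of vertices accumulating at a boundary point. Oscillating boundary values on side branches pump the quantity $b(v)-b(u)$ along the chain, away from that point. We write $A(k)=|k|^{p-2}k$, and $\langle\cdot\rangle$ denotes the mean value in time of a sum of periodic functions.

\medskip\noindent
\emph{Step 1. The oscillation.}
Let $I=(0,2)$ if $(p-2)(q-1)>0$, and $I=(-1,0)$ otherwise. We claim that there are a smooth $1$-periodic function $y:\R\to I$ and a number $w>0$ such that $Z=w|y|^{1-q}$ satisfies
\begin{equation}\label{pump}
\langle A'(y-2)(Z-2)\rangle>0,\qquad\langle A'(y+1)(1-Z)\rangle>0.
\end{equation}
Let $P_0$ and $P_1$ be the averages of $|y|^{1-q}$ with weights $|y-2|^{p-2}$ and $|y+1|^{p-2}$. It suffices to have $P_0>2P_1$, for then we take $2/P_0<w<1/P_1$. By approximation, it is enough to achieve this with a function taking two values $y',y''\in I$.

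Take $y'$ near $0$ and let $y''$ tend to the other endpoint of $I$. In the limit the two values of $|y|^{1-q}$ are $\lambda$ and $N\lambda$, where $N$ can be made arbitrarily large by the choice of $y'$. Let the larger value occupy the fraction $N^{-1/2}$ of the period. If $I=(0,2)$, the first weight concentrates on the larger value and the second is comparable to $1$. In the limit $P_0=N\lambda$ and $P_1\le CN^{1/2}\lambda$. If $I=(-1,0)$, the second weight concentrates on the smaller value and the first is comparable to $1$. In the limit $P_1=\lambda$ and $P_0\ge cN^{1/2}\lambda$. This proves the claim.

\medskip\noindent
\emph{Step 2. A linear problem on a chain.}
Let $s>0$ and $\tau>0$ be small parameters, to be fixed in this order. Put $a_j=2^{-j/2}$ and $J_j=a_j^{-s^2}$. Consider vertices $x_j$, $j\ge-1$, with $x_j$ joined to $x_{j+1}$ by an edge $e_j$. Put $U_{-1}=3$ and $Z_{-1}=0$. For $n\ge0$, with $\tau_n=\tau2^{-n/\alpha}$, put
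\begin{align*}
U_{2n}&=2(-2)^{-n},& U_{2n+1}&=(-2)^{-n}y(t/\tau_n),\\
Z_{2n}&=2\cdot2^{-n},& Z_{2n+1}&=2^{-n}Z(t/\tau_n).
\end{align*}
Both $|U_j|$ and $|U_{j+1}-U_j|$ are comparable to $a_j$. For $j\ge0$ the quantity $w_j=b'(U_j)Z_j$ is constant in time and comparable to $a_j^q$.

By \eqref{pump} there are numbers $k_j>0$, comparable to $J_ja_j^{1-p}$, such that $K_j=k_jA'(U_{j+1}-U_j)$ satisfies
\[
\langle K_j(Z_{j+1}-Z_j)\rangle=J_j,\qquad j\ge-1.
\]
We call $k_j$ the conductance of $e_j$. Put $\beta_j=\langle K_jZ_{j+1}\rangle$. Then $c_0\le J_j/\beta_j\le1$, where $c_0>0$ is independent of $j$, $s$ and $\tau$. Define
\[
t_j=\sum_{i\ge j}a_i^s\frac{J_i}{\beta_i}\le\frac Csa_j^s,\qquad S_j=t_jZ_j,\qquad Y_j=tZ_j-S_j,
\]
and, for any sequence $(F_j)$,
\[
\cL_jF=K_j(F_{j+1}-F_j)-K_{j-1}(F_j-F_{j-1}),\qquad j\ge0.
\]
Then $\langle\cL_jZ\rangle=J_j-J_{j-1}=(1-2^{-s^2/2})J_j$, and
\begin{align*}
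\langle\cL_jS\rangle
&=t_j(J_j-J_{j-1})-a_j^sJ_j+a_{j-1}^sJ_{j-1}\Big(1-\frac{J_{j-1}}{\beta_{j-1}}\Big)\\
&\le a_j^sJ_j\big(Cs-1+2^{s/2}(1-c_0)\big).
\end{align*}
Fix $s\in(0,1)$ so small that the last bracket is negative and
\begin{equation}\label{schoice}
\frac1\alpha-q-s^2>\frac\kappa p\Big(p-1-q+\frac1\alpha+s\Big).
\end{equation}
The latter is possible by \eqref{alpha1}. Put $T=t_0+1$ and $N_j=t+a_j^s$. For $0\le t\le T$ we have shown that
\begin{equation}\label{gain}
M_j:=t\langle\cL_jZ\rangle-\langle\cL_jS\rangle\ge cJ_jN_j.
\end{equation}

\medskip\noindent
\emph{Step 3. The nonlinear problem on a tree.}
In this step the constants are independent of $j$ and $\tau$. Give $x_j$, $j\ge0$, the mass $m_j=\tau^{1/2}J_ja_j^{1/\alpha}/w_j$. Attach to $x_j$ two further edges, called teeth, of conductance $k_j'=\tau^{-1}J_j(\tau^{-2}a_j)^{1-p}$. For a time dependent function $V$ on the vertices put
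\[
R_j(V)=m_j\frac d{dt}b(V_j)-\sum_ek_eA(V_e-V_j).
\]
The sum is over the four edges $e$ at $x_j$, the number $k_e$ is the conductance of $e$, and $V_e$ is the value at the other end of $e$.

We extend $U$ to the tips of the teeth so that
\[
R_j(U)=\sigma_j:=\tau^2J_ja_j^s.
\]
This prescribes the total contribution $f_j$ of the two teeth to the sum, and $|f_j|\le C\tau^{-1/2}J_j\le\tau^{-1}J_j$ for small $\tau$. Define the values $\psi_j^\pm$ at the tips by
\[
k_j'A(\psi_j^\pm-U_j)=\tfrac12f_j\pm\tau^{-1}J_j.
\]
Then $|\psi_j^\pm-U_j|$ is comparable to $\tau^{-2}a_j$.

Let $V=U$ at the tips and at $x_{-1}$. For $j\ge0$ define $V_j$ by
\[
b(V_j)=b(U_j)+\tau\big((t-t_j)w_j+\chi_j\big),\qquad
\chi_j=\frac1{m_j}\int_0^t(\cL_jY-M_j)\,dt'.
\]
The functions $\cL_jZ$ and $\cL_jS$ are bounded by $CJ_j$ and $CJ_ja_j^s$, respectively. Each is a sum of two periodic functions with the same bounds and with periods at most $C\tau a_j^{1/\alpha}$. An integration by parts gives $|\chi_j|\le C\tau^{1/2}w_jN_j$. By Taylor's formula,
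\[
V_j-U_j=\tau Y_j+O(\tau^{3/2}a_jN_j).
\]
Hence, when $U$ is replaced by $V$, the contribution of $e_{j-1}$ and $e_j$ to the sum in $R_j$ changes by $\tau\cL_jY+O(\tau^{3/2}J_jN_j)$. The contribution of the teeth changes by $O(\tau^2J_jN_j)$. Since $m_jw_j\le\tau^{1/2}J_jN_j$, we obtain
\[
R_j(V)=\sigma_j-\tau M_j+O(\tau^{3/2}J_jN_j).
\]
By \eqref{gain}, we may fix $\tau$ so small that, for all $j\ge0$ and $0\le t\le T$,
\begin{equation}\label{discrete}
R_j(U)=\sigma_j,\quad R_j(V)\le-\sigma_j,\quad V_j(0)<U_j(0),\quad V_0(T)>U_0(T).
\end{equation}

\medskip\noindent
\emph{Step 4. The metric measure space.}
From now on the constants may depend on $\tau$. Give $e_j$ and the teeth at $x_j$ the length
\[
\ell_j=\ell\,a_j^{(p-1-q+1/\alpha+s)/p},
\]
where $\ell>0$ is small. Let $X$ be the completion of this tree in the path metric. It is compact and has one new point $x_\infty=\lim x_j$. Let $X\setminus\Omega$ consist of $x_{-1}$, $x_\infty$ and the tips. Parametrize each edge $e$ of length $\ell_j$ affinely by $z\in[0,1]$. Let $\mu$ equal $k_e\ell_j^p\,dz$ on $e$, and let it have an atom of mass $m_j$ at $x_j$ for $j\ge0$.

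Newtonian functions are absolutely continuous on the closed edges. We have $g_f^p\,d\mu=k_e|\partial_zf|^p\,dz$ on $e$ and $g_f=0$ at the atoms, so $X$ is quadratic. The edges of length $\ell_j$ and the atom at $x_j$ have total measure at most $Ca_j^{1/\alpha-q-s^2}$. Thus $\mu(X)<\infty$, and by \eqref{schoice} the left-hand side of \eqref{layer} is at most
\[
C\sum_ja_j^{1/\alpha-q-s^2}\min\{1,D/\ell_j\}
\le CD^\kappa\sum_ja_j^{1/\alpha-q-s^2}\ell_j^{-\kappa}\le CD^\kappa.
\]

Consider an edge of length $\ell_j$. The values of $U$ at its ends are $O(a_j)$, their time derivatives are $O(a_j^{1-1/\alpha})$, and the modulus of their difference is comparable to $a_j$. The same holds for $V$. Put
\[
\Phi_\pm(k)=k\pm\eta\,a_j^{s-q}|k|^{q+1},
\]
where $\eta>0$ is small. Then $\Phi_\pm'=1+O(\eta a_j^s)$ for $|k|\le Ca_j$. On the edge let $u=\Phi_-(l)$, where $l=O(a_j)$ is affine in $z$ and chosen so that $u=U$ at both ends. Define $v$ in the same way from $\Phi_+$ and $V$, and put $u=v=0$ at $x_\infty$. These functions are continuous on $X\times[0,T]$, and their energy at each time is at most $C\sum_jJ_ja_j<\infty$.

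The bounds for the values and their time derivatives give (i). On each edge $u$ is concave and $v$ is convex, so (ii) follows from \eqref{discrete}.

It remains to verify Definition \ref{def}. Since $|\partial_zl|$ is comparable to $a_j$, both $b(u)$ and $A(\partial_zu)$ are $W^{1,1}$ functions of $(z,t)$, and
\[
-\partial_zA(\partial_zu)\ge c\eta\,a_j^{p-q+s}|l|^{q-1},\qquad
|\partial_tb(u)|\le Ca_j^{1-1/\alpha}|l|^{q-1}.
\]
At the ends of the edge, $k_eA(\partial_zu)$ differs from its value for the affine interpolation of $U$ by $O(\eta a_j^sJ_j)$. We choose first $\eta$ and then $\ell$ small. By \eqref{discrete} we then have
\[
\ell_j^p\,\partial_tb(u)\ge\partial_zA(\partial_zu)\quad\text{on the edges},\qquad
m_j\,\partial_tb(u)\ge\sum_ek_eA(\partial_zu)\quad\text{at }x_j,
\]
where the derivatives at $x_j$ are taken in the direction away from $x_j$. The reverse inequalities hold for $v$. Integration by parts and convexity give the inequality of Definition \ref{def}, for $u$ and for $-v$, whenever the test function vanishes near $x_\infty$.

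Finally, $\sum_{j\ge n}k_j^{-1/(p-1)}\le Ck_n^{-1/(p-1)}$, so the path from $x_n$ to $x_\infty$ has positive $p$-modulus. A general test function $\phi$ vanishes at $x_\infty$, and H\"older's inequality along this path gives
\[
k_n\sup_{e_n}|\phi|^p\le C\sum_{j\ge n}\int_{e_j}g_\phi^p\,d\mu
\]
for almost every $t$. Hence the functions obtained by cutting $\phi$ off affinely on $e_n$ converge to $\phi$ in $L^p(0,T;N^{1,p}(\Omega))$, and their time derivatives converge boundedly. Thus $u$ is a superminimizer and $v$ is a subminimizer, and the comparison principle fails for them.
\end{example}

\end{document}
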